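\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\vv}{\mathbb{V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\lse}{\operatorname{lse}}
\newcommand{\var}{\operatorname{Var}}

\begin{document}
\title{Global KPZ behavior of growing random surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Discrete models of surface growth with noise of small strength $\varepsilon$ are known to follow the KPZ equation locally, that is, over one time step. This article proves a global statement. In every dimension, for every symmetric, shift-equivariant growth rule with nonzero Hessian at flat configurations, the whole evolution is asymptotically linear in the Cole--Hopf variable, with an error that does not accumulate in time. This holds up to times $\exp\exp(o(\varepsilon^{-1/2}))$ and requires neither monotonicity nor convexity. A key step is a uniform bound on discrete gradients, for which this time scale is optimal. As an application, two-dimensional rules that match the directed polymer to a fixed finite order at flat configurations, and are otherwise arbitrary, converge to the critical 2D stochastic heat flow.
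\end{abstract}

\maketitle

\section{Introduction}

\subsection{The KPZ equation}
The Kardar--Parisi--Zhang (KPZ) equation \cite{kpz},
\begin{equation}\label{kpz}
\partial_t f=\nu\Delta f+\frac{\lambda}{2}|\nabla f|^2+\sqrt{D}\,\xi,
\end{equation}
with $\xi$ space-time white noise, is believed to describe generic randomly growing surfaces. In dimension one it has been derived from broad classes of weakly driven models; see, for example, \cite{hq, ac}. In dimension two a nontrivial object is now available. Directed polymer partition functions converge in a critical window to the critical 2D stochastic heat flow \cite{csz}; see \cite{tsai, dhp, kpzproc} for later developments. The construction relies on the fact that, for polymers, the exponential of the height solves a linear recursion. Generic growth rules have no such structure.

For generic rules in arbitrary dimension, Chatterjee \cite{ch} proved \emph{local KPZ behavior}. If the noise has strength $\ve\to0$, the height increment in a single step splits into the three terms of \eqref{kpz} and a smaller remainder. This does not control what the remainders add up to. In dimension two the nonlinearity takes about $\exp(C\ve^{-2})$ steps to matter, so a bound by a power of $\ve$ on each remainder is far from enough. The first open question in \cite{ch} asks for convergence of discrete models to nontrivial solutions of \eqref{kpz} in $d\ge2$.

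\subsection{Global KPZ growth}
A global form of KPZ behavior should be a property of the whole evolution, and it should make sense for very rough surfaces. The Cole--Hopf transform supplies one. With $\beta=\lambda/2\nu$, the function $e^{\beta f}$ formally solves a linear equation. So the flow of \eqref{kpz} commutes with the operation
\[
h\oplus h':=\beta^{-1}\log(e^{\beta h}+e^{\beta h'}).
\]
If heights are scaled down, as in the strong coupling regime, $\oplus$ turns into the maximum. The resulting property underlies the variational formula for the one-dimensional KPZ fixed point \cite{mqr}.

For a discrete model, let $\Phi_{s,t}h$ be the surface at time $t$ grown from the profile $h:\zz^d\to\rr$ at time $s$. The same noise is used for all $h$. Let
\[
\mathcal B_T:=\{(t,x)\in\zz\times\zz^d:0\le t\le T,\ |x|_\infty\le T\}.
\]

\begin{defn}
The model has global KPZ behavior with exponent $\beta$ up to time $T_\ve$ if the following holds whenever $\kappa_\ve\to0$. Outside an event of probability $o(1)$,
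\[
\Phi_{s,t}(h\oplus h')(x)-\Phi_{s,t}h(x)\oplus\Phi_{s,t}h'(x)\to0\quad\text{as }\ve\to0,
\]
uniformly over $(t,x)\in\mathcal B_{T_\ve}$, $0\le s<t$, and all $\kappa_\ve$-Lipschitz $h,h'$.
\end{defn}

The error here is an absolute one. It is not divided by the elapsed time or by the size of the fluctuations.

\subsection{A class of growing random surfaces}\label{modelsec}
Fix $d\ge1$. Let $A$ be either $\{0,\pm e_1,\ldots,\pm e_d\}$ or $\{\pm e_1,\ldots,\pm e_d\}$. Given a driving function $\phi:\rr^A\to\rr$, the surface grows by
\begin{equation}\label{growth}
f(t+1,x)=\phi\bigl((f(t,x+a))_{a\in A}\bigr)+\ve z_{t+1,x}.
\end{equation}
We make the following assumptions.
\begin{itemize}
\item \emph{Equivariance.} $\phi(0)=0$, and $\phi(u+c\mathbf 1)=\phi(u)+c$ for all $c\in\rr$.
\item \emph{Symmetry.} $\phi$ is invariant under permutations of its arguments.
\item \emph{Regularity and nondegeneracy.} $\phi$ is $C^2$ near $0$, and $\hess\phi(0)\ne0$.
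\item \emph{Noise.} The $z_{t,x}$ are i.i.d., bounded, nonconstant, and have mean zero.
\end{itemize}
This includes the class of \cite{ch}. We do not need monotonicity, Edwards--Wilkinson domination, or continuity of the noise.

Symmetry and equivariance force $\phi$ to agree to second order at $0$ with
\[
\phi_\beta(u):=\frac1\beta\log\Bigl(\frac1{|A|}\sum_{a\in A}e^{\beta u_a}\Bigr),
\qquad \beta:=|A|\bigl(\partial_a^2\phi(0)-\partial_a\partial_{a'}\phi(0)\bigr)\ne0,
\]
where $a\ne a'$. This is the driving function of the directed polymer. Replacing $f$ by $-f$ if necessary, we assume $\beta>0$. Let
\[
\omega(r):=\sup_{|u|\le r}|\hess\phi(u)-\hess\phi_\beta(u)|,
\]
so that $\omega(r)\to0$ as $r\to0$. For $u\in\rr^A$ write $\osc u:=\max u-\min u$. For a profile $h$, let $\osc_xh$ be the oscillation of $(h(x+a))_{a\in A}$. Throughout, $c$ and $C$ are positive constants that depend only on $d$, $A$, $\phi$ and the law of the noise. Their values may change from line to line.

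\subsection{Results}

\begin{thm}\label{main}
Let $\kappa\ge0$, let $T\ge\max\{1/\ve,16\}$ be an integer, and put
\begin{equation}\label{gdef}
G:=C\bigl(\kappa+\sqrt\ve\log\log T+\sqrt{\ve\log(1/\ve)}\bigr),\qquad\eta:=C\omega(CG).
\end{equation}
Suppose that $\ve\le c$ and $G\le c$. There is a translation-covariant random field $\cl(s,y;t,x)\in[-\infty,\infty)$, depending only on the noise at times in $(s,t]$, with the following property. With probability at least $1-1/T$, for all $(t,x)\in\mathcal B_T$, all $0\le s<t$, and all $\kappa$-Lipschitz profiles $h,h_1,\ldots,h_n$:
\begin{enumerate}
\item[(a)] $\osc_x\Phi_{s,t}h\le G$;
\item[(b)] $\bigl|\Phi_{s,t}(h_1\oplus\cdots\oplus h_n)(x)-\Phi_{s,t}h_1(x)\oplus\cdots\oplus\Phi_{s,t}h_n(x)\bigr|\le\eta\log n$;
\item[(c)] $\bigl|\Phi_{s,t}h(x)-\beta^{-1}\log\sum_ye^{\beta(h(y)+\cl(s,y;t,x))}\bigr|\le\eta\log(t-s+1)$;
\item[(d)] $\bigl|\Phi_{s,t}h(x)-\max_y\,(h(y)+\cl(s,y;t,x))\bigr|\le C\log(t-s+1)$.
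\end{enumerate}
In particular, every model in the class has global KPZ behavior up to time $T_\ve$ whenever $\log\log T_\ve=o(\ve^{-1/2})$.
\end{thm}

The admissible times include the crossover times $\ve^{-4}$ in $d=1$ and $\exp(C\ve^{-2})$ in $d=2$, and they go far beyond both. Part (c) represents the surface as the free energy of a polymer with independent random kernels. Part (d) is a last-passage formula with a logarithmic error, for rules that need not be convex or even monotone. Part (a) may be compared with the $O_P(\sqrt\ve)$ bound of \cite{ch}, which holds at one point and at an arbitrary time. The next result shows that the double logarithm is the true price of a bound at all points.

\begin{thm}\label{sharp}
Let $f(0,\cdot)\equiv0$, $\ve\le c$ and $\sqrt\ve\log(1/\ve)\le r\le c$. If $\sqrt\ve\log\log T\ge Cr$, then with probability at least $1-1/T$ there is some $(t,x)\in\mathcal B_T$ with $\osc_xf(t,\cdot)>r$.
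\end{thm}

Our third result turns approximate linearity into a pathwise comparison with the polymer. Let $f$ and $f^*$ solve \eqref{growth} from zero initial data with the same noise, using $\phi$ and $\phi_\beta$ respectively. Then $\cz_t(x):=e^{\beta f^*(t,x)}/\ee e^{\beta f^*(t,x)}$ is the normalized polymer partition function. Let $P_n$ be the $n$-step distribution of the random walk with steps uniform on $A$, and put
\[
u_n:=\sum_xP_n(x)^2,\qquad\sigma^2:=\var(e^{\beta\ve z})/(\ee e^{\beta\ve z})^2.
\]

\begin{thm}\label{transfer}
In the setting of Theorem \ref{main} with $\kappa=0$, let $\Delta:=\eta(\log T)^2+T^{-1}\log T$. Suppose that $\gamma\ge0$ and $\alpha\in(0,1)$ satisfy
\begin{equation}\label{renewal}
\sigma^2\sum_{n=1}^Te^{-\gamma n/T}u_n\le(1-\alpha)^2,\qquad\Delta\le c\alpha.
\end{equation}
Then there are constants $c_t$ and an event $\mathcal E$ of probability at least $1-1/T$ such that
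\[
\bigl\|\bigl(e^{\beta f(t,x)-c_t}-\cz_t(x)\bigr)1_{\mathcal E}\bigr\|_{L^2}\le Ce^{\gamma/2}\alpha^{-3/2}\Delta\qquad\text{for all }(t,x)\in\mathcal B_T.
\]
\end{thm}

For $d=1$ and $T=O(\ve^{-4})$, the right side tends to zero as soon as $\hess\phi$ is H\"older continuous near $0$. This recovers, for bounded noise and with less smoothness, the pointwise comparison with polymers behind the invariance principle of Adhikari and Chatterjee \cite{ac}.

\subsection{Application to two-dimensional growth}
Let $d=2$, $A=\{\pm e_1,\pm e_2\}$ and $R_N:=u_1+\cdots+u_N$. Choose $\ve=\ve_N$ in the critical window
\begin{equation}\label{window}
\sigma^2=\frac1{R_N}\Bigl(1+\frac{\vartheta+o(1)}{\log N}\Bigr),\qquad\vartheta\in\rr.
\end{equation}
We use the theorem of Caravenna, Sun and Zygouras \cite{csz} in its point-to-plane form (see also \cite[Section 2.1]{bct}). It states that for $t>0$ and $g\in C_c(\rr^2)$, with $n=\lfloor Nt\rfloor+1$,
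\begin{equation}\label{shf}
\frac2N\sum_{x_1+x_2\text{ even}}g(x/\sqrt N)\,\cz_n(x)\longrightarrow\int g\,d\mathrm{SHF}_t^\vartheta\quad\text{in law}.
\end{equation}
The limit $\mathrm{SHF}_t^\vartheta$ is the critical 2D stochastic heat flow, a non-Gaussian random measure with mean equal to Lebesgue measure. (Our $\cz_n(x)$ includes the noise at $(n,x)$. This is a factor $1+O(\ve)$ and does not affect the limit.)

\begin{cor}\label{shfcor}
Suppose that $\phi$ is $C^{17}$ near $0$ and has the same Taylor polynomial of degree $16$ as $\phi_\beta$. Then there are constants $c_n$, depending on $N$, such that \eqref{shf} holds with $\cz_n(x)$ replaced by $e^{\beta f(n,x)-c_n}$.
\end{cor}

The rule $\phi$ does not vary with $N$, and only finitely many of its Taylor coefficients are prescribed. Thus an infinite-dimensional family of rules with no exact Cole--Hopf transform, including non-monotone and non-convex ones, has a nontrivial KPZ scaling limit in $d=2$. We have not tried to optimize the number $16$.

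\subsection{The discrete KPZ equation}
The rule $\phi(u)=\bar u+c_0\sum_a(u_a-\bar u)^2$, where $\bar u$ is the average of $u$ and $c_0>0$, is the finite-difference form of \eqref{kpz}. It is not monotone, and its behavior under scaling limits is the last open question in \cite{ch}. Schemes of this kind are known from simulations to be unstable at large gradients \cite{ddk}. All the theorems above apply to it, with $\beta=2c_0|A|$. Its gradients are uniformly small on $\mathcal B_{T_\ve}$ with high probability if and only if $\log\log T_\ve=o(\ve^{-1/2})$, and in that range it has global KPZ behavior.

\subsection{Open questions}
Our results fall short of full universality in two ways.

First, for a generic $\phi$ in $d=2$ we prove linearity but do not identify the limit. We expect Corollary \ref{shfcor} to hold for all smooth $\phi$, after $\beta$, $\vartheta$ and the diffusivity are renormalized.

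Second, Theorem \ref{sharp} shows that part (a) of Theorem \ref{main} fails at later times, but says nothing about part (b). For monotone rules, a version of (b) may hold for all times.

\section{Sketch of the proofs}
Take $\beta=1$. The polymer rule satisfies an exact identity: its Hessian is the covariance form of the probability vector given by its gradient. When the oscillation is small, $\phi$ satisfies this identity up to a factor $1\pm\eta$. It follows that one step of growth is \emph{convex} in the variable $e^{(1-\eta)f}$ and \emph{concave} in the variable $e^{(1+\eta)f}$. Both properties survive composition with no loss, so they hold for the whole flow. This is why the errors do not accumulate. Exponential changes of variable are a standard tool for equations with quadratic growth (see, e.g., \cite{kob}); the point here is to use two exponents that are close to each other.

It remains to keep all oscillations small. For Hamilton--Jacobi equations with a bounded time-dependent potential, Khanin, Khmelev and Sobolevskii \cite{kks} found that velocities can grow logarithmically in time, and no faster. In our units the slope can gain $\sqrt\ve$ at each dyadic time scale. With $\log T$ scales this is useless in $d=2$. However, independence in time lets us pass from a large scale to roughly its square root for the same price. Only $O(\log\log T)$ steps are then needed. For Theorem \ref{sharp} we adapt the accelerating front of \cite{kks} to the lattice and wait for it to occur in the noise.

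For Theorem \ref{transfer}, the convexity and concavity also determine the derivative of the flow at each site. The martingale expansion of $e^f$ then closes into an approximate discrete stochastic heat equation. This expansion removes the unknown growth speed automatically.

\section{Polymer-like driving functions}
Multiplying heights and noise by $\beta$, we assume from now on that $\beta=1$. Let $B$ be a bound on $|z_{t,x}|$. For a probability vector $p$ on $A$ and $k\in\rr^A$, let $\var_p(k)$ be the variance of $k$ under $p$. Note that $k\cdot\hess\phi_1(u)k=\var_p(k)$ with $p=\nabla\phi_1(u)$.

\begin{lmm}\label{extend}
For $0<r\le c$ there is a $C^2$, symmetric, equivariant $\psi:\rr^A\to\rr$ with $\psi=\phi$ on $\{\osc u\le r\}$ and $\psi=\phi_1$ on $\{\osc u\ge1\}$, which has the following properties. The gradient $p=\nabla\psi(u)$ is a probability vector with positive entries, and these are at least $c$ when $\osc u\le2$. With $\eta=C\omega(Cr)\le1/2$,
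\begin{equation}\label{hess}
(1-\eta)\var_p(k)\le k\cdot\hess\psi(u)k\le(1+\eta)\var_p(k)\quad\text{for all }u,k.
\end{equation}
\end{lmm}
\begin{proof}
Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
\psi:=\phi_1+\chi\bigl(|u-\bar u\mathbf 1|/(r\sqrt{|A|})\bigr)(\phi-\phi_1).
\]
The function $\phi-\phi_1$ is invariant under constant shifts and vanishes to second order at $0$. So $\psi-\phi_1$ is shift-invariant and supported in $\{\osc u\le Cr\}$, and its first and second derivatives are at most $C\omega(Cr)$. Off the support there is nothing to prove. On the support, $\var_p(k)\ge c(\osc k)^2$. Replacing $\phi_1$ by $\psi$ changes both $\var_p(k)$ and the Hessian form by at most $C\omega(Cr)(\osc k)^2$.
\end{proof}

In what follows, constants do not depend on $r$. The function $\psi$ is monotone and convex, satisfies $\psi(u)\ge\bar u$, and extends continuously to $[-\infty,\infty)^A$. Let $\Psi_{s,t}$ be the flow \eqref{growth} with $\psi$ in place of $\phi$. Define
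\[
\cl(s,y;t,x):=\Psi_{s,t}h_y(x),
\]
where $h_y$ is $0$ at $y$ and $-\infty$ elsewhere. For space-time points we also write $\cl(p,q)$. Put $b_\pm:=1\pm\eta$ and $\lse_b(x_i):=b^{-1}\log\sum_ie^{bx_i}$.

\begin{lmm}\label{sandwich}
Write $\Psi=\Psi_{s,t}$. For profiles $h,h_1,\ldots,h_n$ with values in $[-\infty,\infty)$,
\begin{gather}
\lse_{b_+}(\Psi h_i)\le\Psi\lse_{b_+}(h_i),\qquad\Psi\lse_{b_-}(h_i)\le\lse_{b_-}(\Psi h_i),\label{super}\\
\lse_{b_+}\bigl(h(y)+\cl(s,y;t,x)\bigr)\le\Psi h(x)\le\lse_{b_-}\bigl(h(y)+\cl(s,y;t,x)\bigr),\label{kernel}
\end{gather}
where the sums in \eqref{kernel} run over $y$. If $h$ is finite, put
\[
\mu:=\partial\Psi h(x)/\partial h(y),\qquad\pi:=\exp\bigl(h(y)+\cl(s,y;t,x)-\Psi h(x)\bigr).
\]
Then $\pi\le1$ and
\begin{equation}\label{deriv}
\pi^{b_+}\le\mu\le\pi^{b_-}.
\end{equation}
\end{lmm}
\begin{proof}
For $Z\in(0,\infty)^A$ let $N_b(Z):=\exp(b\psi(b^{-1}\log Z))$. This function is increasing and homogeneous of degree one. Put $u=b^{-1}\log Z$, $p=\nabla\psi(u)$ and $k_a=V_a/Z_a$. Its second derivative in the direction $V$ is
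\[
N_b(Z)\bigl(b^{-1}k\cdot\hess\psi(u)k-\var_p(k)\bigr).
\]
By \eqref{hess}, $N_b$ is convex for $b=b_-$ and concave for $b=b_+$. The map $\mathcal N_b:e^{bh}\mapsto e^{b\Psi h(x)}$ is built from copies of $N_b$ and multiplications by positive numbers. Hence it is increasing and homogeneous, convex for $b=b_-$ and concave for $b=b_+$. It is therefore subadditive in the first case and superadditive in the second, which is \eqref{super}.

For every $b$, the profile $h$ equals $\lse_b(h(y)+h_y)$. This gives \eqref{kernel}, and in particular $\pi\le1$. Finally, convexity and homogeneity give $\mathcal N_{b_-}(Z')\ge\nabla\mathcal N_{b_-}(Z)\cdot Z'$. Take $Z=e^{b_-h}$, and let $Z'$ equal $Z$ at $y$ and $0$ elsewhere. This yields $\pi^{b_-}\ge\mu$. The other inequality in \eqref{deriv} follows in the same way from concavity.
\end{proof}

For $n$ numbers, $\max\le\lse_{b_+}\le\lse_1\le\lse_{b_-}\le\lse_{b_+}+3\eta\log n$. At most $(2(t-s)+1)^d$ terms in \eqref{kernel} are finite. With monotonicity, Lemma \ref{sandwich} therefore gives
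\begin{align}
|\Psi\lse_1(h_i)-\lse_1(\Psi h_i)|&\le3\eta\log n,\label{sup1}\\
\bigl|\Psi h(x)-\lse_1\bigl(h(y)+\cl(s,y;t,x)\bigr)\bigr|&\le C\eta\log(t-s+1),\label{sup2}\\
0\le\Psi h(x)-\max_y\bigl(h(y)+\cl(s,y;t,x)\bigr)&\le C\log(t-s+1).\label{sup3}
\end{align}
These hold for every realization of the noise. Taking $h=\cl(p,\cdot)$ in \eqref{sup3} shows that $\cl$ is superadditive. It also shows that $\cl(p,q)$ can be split at any intermediate time at a logarithmic cost.

We also need the kernel without noise, which we denote by $\cl^0(n,x)$ for $n$ steps and displacement $x$. Let $\vv$ be the subgroup of $\zz^d$ generated by $A-A$. It is $\zz^d$ if $0\in A$, and the even sublattice otherwise. Call $(n,x)$ \emph{compatible} if $x\in na+\vv$ for $a\in A$.

Let $H(\rho):=\psi((\rho\cdot a)_{a\in A})$. By \eqref{hess}, $\hess H\le C$ everywhere and $\hess H\ge c$ on $\{|\rho|\le1\}$. So there is a constant $v_0\in(0,1/\sqrt d]$ such that the Legendre transform $I$ of $H$ is $C^2$ on $\{|v|\le v_0\}$, with Hessian between $c$ and $C$. Also, $I(0)=0$, $I$ is invariant under lattice symmetries, and
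\begin{equation}\label{strong}
I(v')\ge I(v)+\nabla I(v)\cdot(v'-v)+c|v'-v|^2\qquad\text{for }|v|\le v_0\text{ and all }v'.
\end{equation}

\begin{lmm}\label{free}
We have $\cl^0(n,x)\le-nI(x/n)$. If $(n,x)$ is compatible and $|x|\le v_0n$, then $\cl^0(n,x)\ge-nI(x/n)-C\log(n+1)$.
\end{lmm}
\begin{proof}
Without noise, the profile $h(y)=\rho\cdot y$ rises by $H(\rho)$ at each step. Apply Lemma \ref{sandwich} to it, with source point $x$ and target point $0$. Then $\log\pi=\rho\cdot x+\cl^0(n,x)-nH(\rho)$. The first claim follows from $\pi\le1$.

By the chain rule, $\mu$ is the probability that a sum of $n$ i.i.d.\ steps with law $\nabla\psi((\rho\cdot a)_a)$ equals $x$. These steps have mean $\nabla H(\rho)$. Choose $\rho$ so that the mean is $x/n$. The local central limit theorem gives $\mu\ge cn^{-d/2}$, and \eqref{deriv} gives $\pi\ge\mu^2$.
\end{proof}

\section{Proofs}
Let $\ell:=\log T$. We first prove Theorem \ref{main}. Replace the noise by its spatially periodic version, with period $10T$, that agrees with it on $[-5T,5T)^d$. This changes nothing at or adjacent to $\mathcal B_T$. The new noise is still translation invariant in law, and its time slices are independent.

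Changing one time slice changes $\cl(p,q)$ by at most $2B\ve$. We apply the bounded differences inequality, with a union bound over the polynomially many pairs $(p,q)$ modulo the period. This gives an event $\mathcal E$ of probability at least $1-1/T$ on which
\begin{equation}\label{conc}
|\cl(p+(0,w),q+(0,w))-\cl(p,q)|\le C\ve\min\{n,\sqrt{n\ell}\}
\end{equation}
for all $w\in\zz^d$ and all $p,q$ with times in $[0,T]$ and $\cl(p,q)>-\infty$. Here $n$ is the time from $p$ to $q$. Regardless of $\mathcal E$, the noise changes a flow of duration $n$ by at most $B\ve n$.

Call $h$ \emph{$(\kappa,M)$-Lipschitz} if $h(x)-h(y)\le\kappa|x-y|+M$ whenever $x-y\in\vv$. The noise-free flow preserves this property, because it is monotone and commutes with translations and constant shifts. For the same reason it preserves any uniform bound on $\osc_xh$. Put
\[
R_1:=\lceil2\ve^{-1}\log(1/\ve)\rceil,\qquad\mathsf e(R):=\min\{\ve R,\sqrt{\ve R\ell}\}.
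\]
The next lemma reduces the additive error in exchange for a small increase in slope.

\begin{lmm}\label{step}
There is a constant $C_1$ such that the following holds on $\mathcal E$, for any fixed $K$ and all small $\ve$. Suppose that $R\ge R_1$, $0\le s\le T-R$, and $h$ is $(\kappa,K\ve R)$-Lipschitz with $\kappa\le c$. Then $g:=\Psi_{s,s+R}h$ is $(\kappa+C_K\sqrt\ve,\,C_1\mathsf e(R))$-Lipschitz, where $C_K$ may depend on $K$.
\end{lmm}
\begin{proof}
Note that $\log R\le\ve R$. Let $m_0:=\lceil\sqrt{R\log R/\ve}\,\rceil\le R$. Then
\[
\log R\le\ve m_0\le2\mathsf e(R),\qquad(R/m_0)\log R\le\ve m_0.
\]
Consider pairs $p,q$ with duration $n\in[m_0,R]$ and velocity $v$. By Lemma \ref{free},
\begin{equation}\label{crude}
\cl(p,q)\le-nI(v)+B\ve n,\qquad\cl(p,q)\ge-nI(v)-C\ve n,
\end{equation}
the second bound holding for compatible pairs with $|v|\le v_0$.

Fix $x$. Let $y$ maximize $h(y)+\cl(s,y;s+R,x)$, and put $v:=(x-y)/R$. Comparing $y$ with a point of $y+\vv$ within distance $1$ of $x$ gives $I(v)\le\kappa|v|+C_K\ve$. By \eqref{strong}, $|v|\le v_0/2$. Next compare $y$ with a point of $y+\vv$ within distance $C$ of $y+\sqrt\ve R\,\nabla I(v)/|\nabla I(v)|$. By \eqref{crude}, this gives $\sqrt\ve R|\nabla I(v)|\le\kappa\sqrt\ve R+C_K\ve R$. Hence
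\begin{equation}\label{slope}
|\nabla I(v)|\le\kappa+C_K\sqrt\ve.
\end{equation}
(If $\nabla I(v)=0$, this is trivial.)

Now let $w\in\vv$ with $|w|\le2\sqrt\ve R$, and put $m:=\max\{m_0,\lceil|w|/(2\sqrt\ve)\rceil\}\le R$. Cut $[s,s+R]$ into $k$ intervals with lengths $n_j\in[m,2m)$. Repeated use of \eqref{sup3} gives points $p_0=(s,y),p_1,\ldots,p_k=(s+R,x)$ at the cut times such that
\begin{equation}\label{skeleton}
h(y)+\sum_{j=1}^k\cl(p_{j-1},p_j)\ge g(x)-C\ve m_0.
\end{equation}
Let $v_j$ be the velocity of the $j$th piece, so that $\sum n_jv_j=Rv$. Since $g(x)\ge h(y)+\cl(p_0,p_k)$, the bounds \eqref{skeleton} and \eqref{crude} give $\sum n_jI(v_j)\le RI(v)+C\ve R$. By \eqref{strong}, some $j$ satisfies $|v_j-v|\le C\sqrt\ve$.

Translate $p_j,\ldots,p_k$ in space by $w$. By \eqref{crude}, the value of the $j$th piece decreases by at most
\[
n_j\bigl(I(v_j+w/n_j)-I(v_j)\bigr)+C\ve n_j\le(|\nabla I(v)|+C\sqrt\ve)|w|+C\ve m_0.
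\]
For the later pieces, first use superadditivity to bound their sum by $\cl(p_j,p_k)$, and then apply \eqref{conc} once. This costs $C\mathsf e(R)$. Combining with \eqref{slope} and \eqref{skeleton},
\[
g(x+w)\ge g(x)-(\kappa+C_K\sqrt\ve)|w|-C\mathsf e(R).
\]
A longer $w\in\vv$ can be split into $J\le|w|/(\sqrt\ve R)+1$ admissible steps of total length at most $|w|+CJ$. Since $1\le\mathsf e(R)\le\ve R$, the additive errors sum to at most $C\sqrt\ve|w|+C\mathsf e(R)$.
\end{proof}

\begin{lmm}\label{coarse}
On $\mathcal E$, if $h$ is $\kappa$-Lipschitz and $\kappa+\sqrt\ve\log\ell\le c$, then $\Psi_{s,t}h$ is $(\kappa+C\sqrt\ve\log\ell,\,C\log(1/\ve))$-Lipschitz for all $0\le s\le t\le T$.
\end{lmm}
\begin{proof}
Define $R_{j+1}:=\max\{2R_j,\lfloor\ve R_j^2/\ell\rfloor\}$. Then $\mathsf e(R_{j+1})\le2\ve R_j$. The numbers $\ve R_j/\ell$ at least double at each step, and are squared (up to rounding) once they exceed $4$. So the first $J$ with $R_1+\cdots+R_J\ge t-s$ satisfies $J\le C\log\ell$.

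Divide $[s,t]$ into consecutive intervals of lengths $R,R_{J-1},\ldots,R_1$, where $R\le R_J$. Take $K:=2C_1+2B$ and apply Lemma \ref{step} to each interval in turn. The additive error produced by each interval is at most $K\ve$ times the length of the next one, as the lemma requires. If $R<R_1$, use instead the noise-free flow on the first interval, which gives additive error $2B\ve R_1$. The final additive error is at most $K\ve R_1$.
\end{proof}

To remove the additive error we use a discrete gradient estimate of Hamilton type \cite{ham}. Its proof uses a backward random walk, as in \cite{ch2} and in the adjoint method of \cite{ev}.

\begin{lmm}\label{hamilton}
Let $g_n$ be the noise-free flow started from a $(\kappa,M)$-Lipschitz profile $h$, where $M\ge1$ and $\sup_x\osc_xh\le1$. Then $\osc_xg_R\le C(\kappa+\sqrt{M/R})$ for all $x$ and $R\ge1$.
\end{lmm}
\begin{proof}
All oscillations remain at most $1$. Start a walk at $S_R=x$. Given $S_{n+1}=y$, let $S_n=y+a$ with probability $p_a:=\partial_a\psi(u)\ge c$, where $u=(g_n(y+a))_a$. Put
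\[
o_n:=\osc_{S_{n+1}}g_n,\qquad Q^2:=\frac1R\sum_{n=0}^{R-1}\ee o_n^2.
\]
By \eqref{hess}, $p\cdot u-\psi(u)\ge c(\osc u)^2$. Summing over the steps gives
\[
cRQ^2\le\ee h(S_0)-g_R(x).
\]
Since $\psi(u)\ge\bar u$, we have $g_R\ge P_R*h$. The conditional mean of the $n$th step is $O(o_n)$, so $\ee|S_0-x|\le\sqrt R+CRQ$. The right side of the last display is therefore at most $\kappa(2\sqrt R+CRQ)+M$. It follows that $Q\le C(\kappa+\sqrt{M/R})$.

Fix $a',a''\in A$, and let $D_n(y):=g_n(y+a'-a'')-g_n(y)$. Convexity of $\psi$ gives $D_{n+1}(y)\ge\sum_ap_aD_n(y+a)$. Thus the negative parts $X_n:=D_n(S_n)^-\in[0,1]$ satisfy $\ee(X_n\mid S_{n+1})\ge X_{n+1}$. With conditional probability at least $c$ the step is $a''$, and in that case $X_n\le o_n$. Bounding the conditional variance from below by this event,
\[
\ee(X_n^2\mid S_{n+1})\ge X_{n+1}^2+c(X_{n+1}-o_n)_+^2.
\]
Hence $\sum_n\ee(X_{n+1}-o_n)_+^2\le C$. Finally,
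\[
D_R(x)^-=X_R\le\frac1R\sum_{n=0}^{R-1}\ee X_{n+1}\le Q+C/\sqrt R.
\]
As $x$, $a'$ and $a''$ are arbitrary, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Work on $\mathcal E$. Let $h$ be $\kappa$-Lipschitz and put $f_t:=\Psi_{s,t}h$. Let $c_1$ be a small constant, fixed below, and let $R:=\lfloor c_1/\ve\rfloor$. Let $G_0\ge2\kappa+\sqrt\ve$ dominate the bound in Lemma \ref{hamilton} for this $R$ and the Lipschitz parameters of Lemma \ref{coarse}. We may take $G:=2G_0$ to have the form \eqref{gdef}.

We show by induction on $t$ that $\sup_x\osc_xf_t\le G$. Assume this for all earlier times. For every $t'\in[s,t)$, the profile $f_{t'}$ is within $Bc_1$ of a profile whose oscillations are all at most $G_0$. Indeed, if $t'-s\ge R$, take the noise-free flow from $f_{t'-R}$ and use Lemma \ref{hamilton}. Otherwise take the noise-free flow from $h$.

By the induction hypothesis, $f_{j+1}=P_1*f_j+F_j$ for $j<t$, where $|F_j|\le CG^2+B\ve\le CG^2$. We use the standard bound $\|P_j(\cdot+w)-P_j\|_1\le C/\sqrt{j+1}$ for $w\in A-A$. Iterating the recursion over the last $n:=\lfloor c_1/G^2\rfloor$ steps gives
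\[
\osc_xf_t\le G_0+Cc_1/\sqrt n+C\sqrt n\,G^2\le G_0+C\sqrt{c_1}\,G.
\]
This is at most $G$ if $c_1$ is small. If $t-s<n$, iterate back to time $s$ instead; the middle term is then absent. The induction is complete.

None of the constants depends on $r$, so we may take $r=G$ in Lemma \ref{extend}. Then $f_t$ only visits configurations where $\psi=\phi$. Hence $\Phi_{s,t}h=\Psi_{s,t}h$ for all $\kappa$-Lipschitz $h$, and (a) holds. The operation $\oplus$ preserves the $\kappa$-Lipschitz property. So (b), (c) and (d) follow from \eqref{sup1}, \eqref{sup2} and \eqref{sup3}, after enlarging the constant in $\eta$.
\end{proof}

From now on we use the original, non-periodic noise.

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $\psi$ as in Lemma \ref{extend} for the given $r$. If all oscillations of $f$ in $\mathcal B_T$ are at most $r$, then $f$ follows the rule $\psi$ there. We construct a pattern of noise that makes this impossible.

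Let $\tau_0:=\ve^{-4}$, $m:=\lceil\ve^{-2}\rceil$ and $D:=2\lceil\sqrt\ve\,\tau_0\rceil$. Let $\theta$ be a small constant and $C_0$ a large one. Define
\[
v(\tau):=\theta\sqrt\ve\log\frac{L+\tau_0}{\tau+\tau_0},\qquad\zeta(t):=\int_{L-t}^Lv(\tau)\,d\tau,
\]
where $L$ is the least integer for which $v(0)\ge C_0r$. Then $v(0)\le v_0/4$, $L\ge D$, and $\log L\le Cr/\sqrt\ve$. The noise is bounded and nonconstant, so there are values $z_-<z_+$ with $c\le z_+-z_-\le2B$, each of which is approximated within $1/L$ with probability at least $c/L$. Put $\Gamma:=\ve(z_+-z_-)$.

Let $g$ follow the rule $\psi$ from zero initial data, with the noise term equal to $0$ where $x_1\le\zeta(t)$ and to $-\Gamma$ where $x_1>\zeta(t)$. Then $g$ depends only on $(t,x_1)$. Let $x^0:=\lfloor\zeta(L)\rfloor e_1$ and $x^1:=x^0+De_1$. We claim that
\begin{equation}\label{gap}
g(L,x^0)-g(L,x^1)\ge cv(0)D.
\end{equation}

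Write $I_1(v):=I(ve_1)$, so that $I(v)\ge I_1(v_1)$ for vectors $v$. For $\tau>0$ let $\bar v$ be the average of $v$ over $[0,\tau]$. For $0<\tau'\le\tau$ we have $0\le v(\tau')-v(\tau)\le\theta\sqrt\ve\log(\tau/\tau')$. If $\theta$ is small, it follows that
\begin{equation}\label{chord}
\int_0^\tau I_1(v)\le\tau I_1(\bar v)+\Gamma\tau/4,\qquad\int_0^LI_1(v)\le\Gamma L/4.
\end{equation}

\emph{Lower bound.} Suppose that $|y_1-\zeta(s)|\le1$, that $\tau:=L-s\ge D-1$, and that $(\tau,x^0-y)$ is compatible. We may assume that $y$ is within distance $1$ of the first axis. Go from $(s,y)$ to $(L,x^0)$ in three stages. In $4m$ single steps, move to distance $2m$ behind the front. Then follow the curve $\zeta(t)-2m$ in blocks of duration $m$. Use the last $4m$ to $5m$ steps to reach $x^0$.

Single steps cost $O(1)$ each. The blocks see no noise, so Lemma \ref{free} applies to them, with an error $C\log m\le\Gamma m/4$ per block. By superadditivity and Jensen's inequality,
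\begin{equation}\label{lower}
g(L,x^0)\ge g(s,y)-\int_0^\tau I_1(v)-\Gamma\tau/4-Cm.
\end{equation}

\emph{Upper bound.} A site ahead of the front is updated from sites that are ahead of the front or lie in the layer $\zeta(s)-1<y_1\le\zeta(s)$. Induction on time, using the second inequality in \eqref{super}, shows that $g(L,x^1)$ is at most $\lse_{b_-}$ of $-\Gamma L$ and the numbers
\[
g(s,y)+\cl^0(\tau,x^1-y)-\Gamma\tau,\qquad(s,y)\text{ in the layer},\ \tau=L-s.
\]
Only polynomially many of these are finite, and those have $\tau\ge D-1$. So $g(L,x^1)$ exceeds the largest term by at most $C\log L\le Cm$.

Take a finite term. We have $x^1_1-y_1=\tau\bar v+D+O(1)$. Lemma \ref{free} and convexity of $I_1$ bound the term by $g(s,y)-\tau I_1(\bar v)-I_1'(\bar v)D-\Gamma\tau+C$. By \eqref{lower} and \eqref{chord}, $g(L,x^0)$ exceeds it by at least
\[
I_1'(\bar v)D+\Gamma\tau/2-Cm\ge I_1'(v(0))D-Cm.
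\]
Here we used $\bar v\ge v(0)-\theta\sqrt\ve\,\tau/\tau_0$ and the smallness of $\theta$. Similarly, \eqref{lower} with $s=0$ shows that $g(L,x^0)$ exceeds $-\Gamma L$ by at least $\Gamma L/2-Cm$. Also $\Gamma L\ge cv(0)D$, because $v(0)\le\theta\sqrt\ve L/\tau_0$. Since $v(0)D\ge\ve^{-3}$, the terms $Cm$ are negligible, and \eqref{gap} follows.

Now suppose that on $[1,L]\times[-4L,4L]^d$ the noise is within $1/L$ of $z_+$ behind the front and within $1/L$ of $z_-$ ahead of it. If all oscillations were at most $r$, then $f(L,x^0)-f(L,x^1)$ would be at most $rD/2$, and also at least $cC_0rD-2\ve$. This is a contradiction when $C_0$ is large.

The pattern has probability at least $\exp(-L^{d+2})$. The box $\mathcal B_T$ contains at least $T/(10L)$ disjoint spatial translates of its window. If $\log T\ge L^{d+3}$, the pattern occurs in one of them with probability at least $1-1/T$. This condition follows from $\sqrt\ve\log\log T\ge Cr$.
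\end{proof}

Next we prove Theorem \ref{transfer}. Take $r=G$ and $g_t:=\Psi_{0,t}0$, so that $f=g$ on $\mathcal B_T$ on the event $\mathcal E$. Put $\delta:=\eta\ell+1/T$, so that $\Delta=\delta\ell$ is small. Let $\Lambda:=\ee e^{\ve z}$, and define
\[
K_n(x):=\Lambda^{-1}\ee e^{\cl(0,0;n,x)},\qquad k_n:=\sum_xK_n(x),\qquad p_n:=K_n/k_n.
\]

\begin{lmm}\label{heat}
For $1\le n\le T$, we have $\|p_n-P_n\|_2\le C\Delta\|P_n\|_2$.
\end{lmm}
\begin{proof}
Each $p_n$ is even. Also $p_1=P_1$, because $\psi=\phi_1$ at large oscillations. For $n\ge2$ write $n=n_1+n_2$ with $|n_1-n_2|\le1$. By \eqref{sup2} and independence,
\[
p_n=p_{n_1}*p_{n_2}+e_n,\qquad|e_n|\le C\delta\,p_{n_1}*p_{n_2}.
\]
This recursion has depth at most $C\ell$, so $\sum_x|x|^2p_n(x)\le Cn$. The function $e_n$ is even and has total mass zero. Its Fourier transform therefore satisfies $|\hat e_n(\omega)|\le C\delta\min\{1,n|\omega|^2\}$.

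Let $D_n:=|\hat p_n(\omega)-\hat P_n(\omega)|$ for $\omega\in[-\pi,\pi]^d$. If $0\notin A$, shifting $\omega$ by $(\pi,\ldots,\pi)$ leaves $D_n$ unchanged. So in either case we may assume that $|\hat P_1(\omega)|\le e^{-c|\omega|^2}$. The inequality $D_n\le D_{n_1}+D_{n_2}+C\delta n|\omega|^2$ gives $D_n\le C\Delta n|\omega|^2$. When $n|\omega|^2$ exceeds a suitable constant, $|\hat P_{n_1}|$ and $|\hat P_{n_2}|$ are at most $1/8$, and
\[
D_n\le D_{n_1}(1/8+D_{n_2})+D_{n_2}/8+C\delta.
\]
By induction on $n$, these two bounds give $D_n\le C\Delta$ for all $\omega$. Parseval's identity now yields
\[
\|p_n-P_n\|_2\le C\Delta\bigl(\|p_{n_1}\|_2+\|p_{n_2}\|_2+\|P_{n_1}\|_2\bigr).
\]
Since $\|P_{n_i}\|_2\le C\|P_n\|_2$, a second induction shows that $\|p_n\|_2\le2\|P_n\|_2$ and proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Put
\[
Y_t(x):=e^{g_t(x)-\ve z_{t,x}},\qquad W_t:=Y_t/\ee Y_t(0),\qquad\xi_{s,y}:=e^{\ve z_{s,y}}/\Lambda-1.
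\]
These $Y_t$ and $W_t$ depend only on the noise before time $t$. Let $W^*$ be the corresponding field for the polymer. Then $\cz_t=W_t^*(1+\xi_t)$, and
\begin{equation}\label{she}
W_t^*(x)=1+\sum_{s=1}^{t-1}\sum_yP_{t-s}(x-y)W_s^*(y)\xi_{s,y}.
\end{equation}
Set $c_t:=\log\ee e^{g_t(0)}$, so that $e^{g_t-c_t}=W_t(1+\xi_t)$. It suffices to bound $d_t:=\|W_t(x)-W_t^*(x)\|_{L^2}$, which does not depend on $x$.

Fix $(t,x)$. Reveal the finitely many relevant noise variables one at a time, in increasing order of time. Let $\ee'$ denote conditional expectation given those revealed before $z_{s,y}$. Define
\[
X:=Y_s(y)\exp\bigl(\ve z_{s,y}+\cl(s,y;t,x)-\ve z_{t,x}\bigr).
\]
Use Lemma \ref{sandwich} with $h=g_s$. Then $X=Y_t(x)\pi$, while
\[
\frac{\partial Y_t(x)}{\partial z_{s,y}}=\ve Y_t(x)\mu,\qquad\frac{\partial X}{\partial z_{s,y}}=\ve X.
\]
Considering separately the cases $\pi\ge T^{-2(d+3)}$ and $\pi<T^{-2(d+3)}$ in \eqref{deriv}, we get
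\[
|\mu-\pi|\le C\delta\pi+T^{-d-3}.
\]
Changing $z_{s,y}$ changes $X$ and $Y_t(x)$ by bounded factors. So the martingale increment of $Y_t(x)-X$ at $(s,y)$ is at most
\[
C\ve\bigl(\delta\,\ee'X+T^{-d-3}\,\ee'Y_t(x)\bigr)
\]
in absolute value. By independence, $\ee'X=\Lambda K_{t-s}(x-y)Y_s(y)$, and the increment of $X$ is $\xi_{s,y}\ee'X$. Also, \eqref{sup2} gives $\ee Y_t(0)=(1+O(\delta))\Lambda k_{t-s}\ee Y_s(0)$. Hence the martingale increment of $W_t(x)$ at $(s,y)$ equals
\begin{equation}\label{incr}
p_{t-s}(x-y)W_s(y)\bigl(\xi_{s,y}+O(\delta\ve)\bigr)+O(\ve T^{-d-3})\,\ee'W_t(x).
\end{equation}

Subtract from \eqref{incr} the corresponding term of \eqref{she}. The differences are martingale increments, so they are orthogonal. Let $w_t$ and $w_t^*$ be the $L^2$ norms of $W_t(x)$ and $W_t^*(x)$. There are at most $(2T+1)^{d+1}$ relevant sites, and $\ve\le C\sigma$. Minkowski's inequality and Lemma \ref{heat} therefore give
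\[
d_t\le\Bigl(\sigma^2\sum_{s<t}u_{t-s}d_s^2\Bigr)^{1/2}+C\Delta\Bigl(\sigma^2\sum_{s<t}u_{t-s}w_s^2\Bigr)^{1/2}+CT^{-1}w_t.
\]
For a sequence $q$, write $\|q\|:=\max_{1\le t\le T}e^{-\gamma t/2T}q_t$. By \eqref{renewal} and $w_t\le d_t+w_t^*$,
\[
\|d\|\le(1-\alpha)\|d\|+C\Delta(\|d\|+\|w^*\|).
\]
Likewise, \eqref{she} gives $\|w^*\|^2\le1+(1-\alpha)^2\|w^*\|^2$, so that $\|w^*\|\le\alpha^{-1/2}$. Since $\Delta\le c\alpha$, we conclude that $\|d\|\le C\Delta\alpha^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{shfcor}]
Take $T:=\lceil(t+1)N\rceil$. Since $u_n=1/(\pi n)+O(n^{-2})$, condition \eqref{window} implies that $\log N$ is of order $\ve^{-2}$. For fixed $\gamma\ge1$ and large $N$,
\[
\sum_{n=1}^Te^{-\gamma n/T}u_n\le R_N-\pi^{-1}\log\gamma+C_t,
\]
where $C_t$ depends only on $t$. So the first condition in \eqref{renewal} holds with $\alpha=1/\log N$ and a sufficiently large fixed $\gamma$.

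By \eqref{gdef}, $G=O(\sqrt\ve\log(1/\ve))$. The assumption on $\phi$ gives $\omega(r)=O(r^{15})$. Therefore
\[
\alpha^{-3/2}\Delta=O\bigl(\ve^{15/2}\log^{15}(1/\ve)\cdot\ve^{-7}\bigr)\to0.
\]
In particular, the second condition in \eqref{renewal} holds for large $N$. By Theorem \ref{transfer}, replacing $\cz_n(x)$ by $e^{\beta f(n,x)-c_n}$ changes the sum in \eqref{shf} by a quantity that tends to zero in probability.
\end{proof}

\end{document}
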